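\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title[The Auluck--Chowla--Gupta conjecture]{A short proof of the Auluck--Chowla--Gupta conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A17; Secondary 11P82, 05A20}
\keywords{integer partitions, unimodality, saddle-point method}

\begin{document}

\begin{abstract}
Auluck, Chowla and Gupta conjectured that the number $p(n,k)$ of partitions of $n$ with exactly $k$ parts is
unimodal in $k$. Szekeres settled the case of large $n$, and Padhi recently settled all $n$ by a second-order
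saddle-point analysis with machine-certified error bounds. We give a short proof that needs no asymptotic formula for
$p(n,k)$. A local minimum in a row would force two restricted partition functions to violate log-concavity by a
constant factor, and a single saddle-point inequality, with constant $5/4$, forbids this. The argument covers every
$n>2000$ and can be checked by hand. The rows $n\le2000$ had already been checked numerically by 2003.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}\label{sec:intro}
%======================================================================

Write $p(n,k)$ for the number of partitions of $n$ that have exactly $k$ parts, and call $p(n,1),\dots,p(n,n)$ the
$n$-th \emph{row}. A row is \emph{unimodal} if it weakly increases up to some index and weakly decreases from there on.

\begin{maintheorem}
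The row $p(n,1),\dots,p(n,n)$ is unimodal for each $n\ge1$.
\end{maintheorem}

\noindent For $n>2000$ the proof also gives strict monotonicity on both sides of the peak (Theorem~\ref{thm:strict}).

\subsection*{History}
The question goes back to Auluck, Chowla and Gupta~\cite{ACG}. Erd\H{o}s and Lehner~\cite{EL} found the limit law of
the number of parts, and Erd\H{o}s~\cite{Er46} located the largest term of a row asymptotically.
Szekeres~\cite{Sz51,Sz53} deduced unimodality for all $n$ beyond an unspecified bound from his asymptotic expansion of
$p(n,k)$. Other derivations of his asymptotic formula are due to Canfield~\cite{Can97} and Romik~\cite{Romik}.

The first proof for all $n$, and the only earlier one we know, is Padhi's~\cite{Padhi}. It approximates
$\log\bigl(p(n,k+1)/p(n,k)\bigr)$ to second order for $n\ge10^5$, and shows that the error is less than half the change
of the approximation from one $k$ to the next. Its constants are certified by interval arithmetic on thousands of
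parameter boxes, and the remaining rows are computed.

Several of our ingredients come from this earlier work. The saddle-point integral for partitions with bounded parts
is Szekeres'. We write it as the integral of a characteristic function, as in~\cite{Romik,Padhi}, following
Fristedt's model~\cite{Fri}. As in~\cite{Padhi}, we expand $p(n,k+1)$ in terms of partitions with parts at most $k$,
and treat very small and very large $k$ by counting. The recurrences~\eqref{eq:rec} are classical; see
Erd\H{o}s~\cite{Er42}. What we add is the reduction to a constant-factor estimate (Lemma~\ref{lem:valley} and
Section~\ref{sec:assembly}) and a short proof of that estimate.

\subsection*{Why a constant factor is enough}
Call $k$ a \emph{valley} of row $n$ if
\[
  p(n,k-1)\ge p(n,k)\le p(n,k+1).
\]
To exclude valleys one does not have to find the peak. The second difference $p(n,k-1)-2p(n,k)+p(n,k+1)$ is
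nonnegative at a valley, and it can be written exactly as a sum of two terms minus a sum of three. Where the row is
nearly flat, all five terms should have about the same size. Since $2<3$, they need only be compared up to a modest
constant factor.

\subsection*{Strategy}
Let $n>2000$.
\begin{itemize}
\item Counting arguments show that a valley $k\le n-2$ must lie in the range $\sqrt{8n/3}<k<n/8$.
\item In that range the relevant restricted partition functions $f$ are log-concave up to a factor $5/4$. That is, for
  each relevant $M$ there is a $t$ with $f(\nu)t^\nu\le\frac54f(M)t^M$ for all $\nu$ (Proposition~\ref{prop:saddle}).
  This amounts to saying that there is little cancellation in Cauchy's integral for $f(M)$.
\item A valley produces two numbers $X,Y$ with $X+Y\ge3$. Three uses of the proposition show that $X$, $Y$ and $XY$ are
  all less than $2$, which is impossible.
\end{itemize}

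\subsection*{Computer assistance}
There is none for $n>2000$. The one result we quote without proof is the numerical fact that the first $2000$ rows are
unimodal (Proposition~\ref{prop:finite}). No analytic result of Szekeres or Padhi is used.

\subsection*{Organisation}
Section~\ref{sec:red} derives the inequalities that hold at a valley. Section~\ref{sec:tails} treats the two tails,
and Section~\ref{sec:saddle} proves the saddle-point estimate. Section~\ref{sec:assembly} combines these results, and
Section~\ref{sec:finite} deals with $n\le2000$.

%======================================================================
\section{Notation and the inequalities at a valley}\label{sec:red}
%======================================================================

For $k\ge1$ define $F_k$ and $G_k$ by
\[
  \sum_\nu F_k(\nu)z^\nu=\prod_{j=1}^k\frac1{1-z^j},\qquad
  \sum_\nu G_k(\nu)z^\nu=\prod_{j=2}^k\frac1{1-z^j}.
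\]
They count the partitions of $\nu$ with parts in $\{1,\dots,k\}$ and in $\{2,\dots,k\}$ respectively, and they vanish
for $\nu<0$. We have $G_k(\nu)=F_k(\nu)-F_k(\nu-1)$, so $F_k$ is nondecreasing and is the sequence of partial sums of
$G_k$. If $k\ge3$, then $G_k(\nu)>0$ for $\nu\ge2$. Conjugating a partition and deleting its largest part gives
$p(n,k)=F_k(n-k)$.

When $n$ and $k$ are fixed, with $2\le k\le n-1$, we abbreviate
\[
  F=F_k,\qquad G=G_k,\qquad m=n-k,\qquad K=k+1 .
\]
The products show that $F_{k-1}(\nu)=F(\nu)-F(\nu-k)$ and $F_{k+1}(\nu)=\sum_{r\ge0}F(\nu-rK)$. Taking $\nu=m+1$ in the
first identity and $\nu=m-1$ in the second, we get
\begin{align}
  p(n,k-1)-p(n,k)&=G(m+1)-F(m-k+1),\label{eq:left}\\
  p(n,k+1)-p(n,k)&=\sum_{r\ge1}F(m-1-rK)-G(m).\label{eq:right}
\end{align}

\begin{lemma}\label{lem:valley}
Let $k$ be a valley of row $n$, and put $T=\sum_{r\ge2}F(m-1-rK)$. Then
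\begin{gather}
  F(m-k+1)\le G(m+1),\label{eq:V1}\\
  G(m)\le\sum_{r\ge1}F(m-1-rK),\label{eq:V2}\\
  \bigl(G(m+1)-G(m)\bigr)+T\ \ge\ G(m-k+1)+G(m-k)+G(m-k-1).\label{eq:V3}
\end{gather}
\end{lemma}

\begin{proof}
The first two inequalities say that \eqref{eq:left} and \eqref{eq:right} are nonnegative. The third is their sum,
because the right side of \eqref{eq:V3} equals $F(m-k+1)-F(m-1-K)$.
\end{proof}

%======================================================================
\section{The two tails}\label{sec:tails}
%======================================================================

Logarithmic differentiation of the two products gives
\begin{equation}\label{eq:rec}
  \nu F(\nu)=\sum_{j=1}^kj\sum_{l\ge1}F(\nu-jl),\qquad
  \nu G(\nu)=\sum_{j=2}^kj\sum_{l\ge1}G(\nu-jl).
\end{equation}
Inserting a part $d$ into a partition shows that, for every integer $\nu$,
\begin{equation}\label{eq:insert}
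  G(\nu)\le G(\nu+d)\qquad(2\le d\le k).
\end{equation}

\begin{lemma}\label{lem:count}
For $k\ge2$ and $\nu\ge1$,
\[
  \textup{(a)}\quad \nu G(\nu)\le(k+\log k)F(\nu-1),\qquad\qquad
  \textup{(b)}\quad \nu^3G(\nu)\ge\binom{k-1}5F(\nu-k).
\]
\end{lemma}

\begin{proof}
(a) Let $2\le j\le k$. By \eqref{eq:insert}, $(j-1)G(\nu-jl)\le\sum_{d=0}^{j-1}G(\nu-jl+d)$; the term $d=1$ is not
needed. As $l\ge1$ varies, the arguments on the right run once through the integers $\le\nu-1$. Hence
$(j-1)\sum_lG(\nu-jl)\le F(\nu-1)$. Now use \eqref{eq:rec} and $\sum_{j=2}^kj/(j-1)\le k+\log k$.

(b) Let $2\le j\le k-1$. By \eqref{eq:insert}, $jG(\nu-jl)\ge\sum_{d=2}^{j+1}G(\nu-jl-d)$. Summing over $l\ge1$ and
using \eqref{eq:rec}, we find
\[
  \nu G(\nu)\ge\sum_{j=2}^{k-1}F(\nu-2-j).
\]
Also $\nu F(\nu')\ge\sum_{j=1}^kjF(\nu'-j)$ for all $\nu'\le\nu$, by \eqref{eq:rec}. Applying this twice gives
\[
  \nu^3G(\nu)\ge\sum j_2j_3\,F(\nu-2-j_1-j_2-j_3)\ge F(\nu-k)\sum j_2j_3,
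\]
where both sums are over $j_1\ge2$ and $j_2,j_3\ge1$ with $j_1+j_2+j_3\le k-2$. The last sum is the coefficient of
$z^{k-2}$ in $z^4/(1-z)^6$, which is $\binom{k-1}5$.
\end{proof}

\begin{proposition}\label{prop:tails}
Let $n>2000$.
\begin{enumerate}
\item[(a)] If $2\le k\le\sqrt{8n/3}$, then $p(n,k-1)<p(n,k)$.
\item[(b)] If $n/8\le k\le n-2$, then $p(n,k)>p(n,k+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $\kappa=k+\log k$ and $L=n-2k>0$. For $\nu\ge L$, Lemma~\ref{lem:count}(a) gives
$G(\nu)\le(\kappa/L)F(\nu-1)$, and so $F(\nu)\le e^{\kappa/L}F(\nu-1)$. Since $m-k=L$,
\[
  G(m+1)\le\frac\kappa LF(m)\le\frac\kappa L\,e^{k\kappa/L}F(m-k+1).
\]
By \eqref{eq:left} it is enough to show that $(\kappa/L)e^{k\kappa/L}<1$. This expression increases with the real
variable $k$, so we may take $k=\sqrt{8n/3}>73$. Then $\kappa\le1.06k$ and $L=\frac38k^2-2k\ge0.345k^2$. Hence
$k\kappa/L<3.1$, and the expression is less than $\frac{3.1}{73}e^{3.1}<0.95$.

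(b) Identity \eqref{eq:left}, with $K$ in place of $k$, reads $p(n,k)-p(n,k+1)=G_K(m)-F_K(m-K)$. Here $k>250$ and
$2\le m\le7k$, so $\binom k5>(k-4)^5/120>343k^3\ge m^3$. If $F_K(m-K)>0$, the claim follows from
Lemma~\ref{lem:count}(b), applied with $K$ in place of $k$. Otherwise it follows from $G_K(m)>0$.
\end{proof}

%======================================================================
\section{The saddle-point estimate}\label{sec:saddle}
%======================================================================

Let $f$ be one of $F_k$ and $G_k$, and put $a=1$ or $a=2$ accordingly. Thus $f$ has generating function
$P(z)=\prod_{j=a}^k(1-z^j)^{-1}$. The \emph{saddle point of $f$ at $M>0$} is the unique $t=e^{-\theta}\in(0,1)$ with
\begin{equation}\label{eq:saddle}
  \sum_{j=a}^k\frac{jt^j}{1-t^j}=M .
\end{equation}
The left side increases with $t$. So the saddle point increases with $M$, and at a given $M$ it is smaller for $F_k$
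than for $G_k$.

\begin{proposition}\label{prop:saddle}
Let $k\ge74$, let $M$ be an integer with $1500\le M\le\frac38k^2-k$, and let $t$ be the saddle point of
$f\in\{F_k,G_k\}$ at $M$. Then $t^k<0.21$, and for every integer $\nu$,
\[
  f(\nu)\le\tfrac54\,t^{M-\nu}f(M),\qquad
  |f(\nu)-f(\nu-1)|\le\tfrac54\,(1-t)\,t^{M-\nu}f(M).
\]
\end{proposition}

These hypotheses are in force for the rest of the section.

\subsection{The parameters}
Define
\[
  h(u)=\frac{(u/2)^2}{\sinh^2(u/2)}=u^2\sum_{l\ge1}le^{-lu},\qquad N=\frac12\sum_{j=1}^kh(j\theta).
\]
The function $h$ decreases from $h(0)=1$, and $\int_0^\infty h=\pi^2/3$. Since $\sinh x\le xe^{x^2/6}$ for $x\ge0$, we
also have $h(u)\ge1-u^2/12$.

\begin{lemma}\label{lem:par}
We have $\theta\le1/30$, $k\theta\ge8/5$ and $30\le N\le\pi^2/(6\theta)$. In particular $t^k\le e^{-8/5}<0.21$.
\end{lemma}

\begin{proof}
As $u/(e^u-1)$ is decreasing, \eqref{eq:saddle} gives $\theta^2M\le\int_0^\infty u/(e^u-1)\dd u=\pi^2/6$. Together with
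$M\ge1500$ this yields $\theta\le1/30$. Next, $1/(e^u-1)\ge1/u-1/2$, so
\[
  \frac38k^2-k\ge M\ge\sum_{j=2}^k\Bigl(\frac1\theta-\frac j2\Bigr)\ge\frac{k-1}\theta-\frac{k(k+1)}4 .
\]
Hence $(k-1)/\theta\le\frac58k(k-1)$, that is, $k\theta\ge8/5$. Finally $2N\le\theta^{-1}\int_0^\infty h$, and
\[
  2N\ge\sum_{j=1}^{74}\Bigl(1-\frac{j^2}{10800}\Bigr)=74-\frac{137825}{10800}>60.\qedhere
\]
\end{proof}

\subsection{Phase and modulus}
For $|\varphi|\le\pi$ put $\chi(\varphi)=e^{-\ii M\varphi}P(te^{\ii\varphi})/P(t)$. By \eqref{eq:saddle},
$\chi=|\chi|e^{\ii\psi}$, where
\begin{equation}\label{eq:chi}
  -\log|\chi|=\sum_{j=a}^k\sum_{l\ge1}\frac{t^{jl}}l(1-\cos jl\varphi),\qquad
  \psi=\sum_{j=a}^k\sum_{l\ge1}\frac{t^{jl}}l(\sin jl\varphi-jl\varphi).
\end{equation}
We use the variables
\[
  c=\frac\varphi\theta,\qquad s=\frac{2|\sin(\varphi/2)|}\theta\le|c|,\qquad
  w=\frac{|1-te^{\ii\varphi}|}{1-t}=\sqrt{1+s^2h(\theta)} .
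\]
Note that $1\le w\le\sqrt{1+s^2}$.

\begin{lemma}\label{lem:phase}
$|\psi|\le(N+\frac12)|c|^3$.
\end{lemma}

\begin{proof}
Since $|\sin x-x|\le|x|^3/6$, we have $|\psi|\le\frac16|c|^3\sum_{j=1}^kg(j\theta)$, where
\[
  g(u)=u^3\sum_{l\ge1}l^2e^{-lu}=u\coth(u/2)\,h(u)=3h(u)-\bigl(uh(u)\bigr)'.
\]
The logarithmic derivative of $g$ is $3/u-(\cosh u+2)/\sinh u$. It is negative, because $3\sinh u<u(\cosh u+2)$ by
comparison of Taylor coefficients. So $g$ and $h$ both decrease, and
\[
  \sum_{j=1}^kg(j\theta)\le\frac1\theta\int_0^{k\theta}g\le\frac3\theta\int_0^{k\theta}h
  \le3\sum_{j=0}^{k-1}h(j\theta)\le3(2N+1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mod}
For $|\varphi|\le\pi$ the following hold.
\begin{enumerate}
\item[(a)] $|\chi|\ge e^{-Nc^2}$.
\item[(b)] $|\chi|\le we^{-B(s^2)}$, where $B(x)=(N+\frac12)\dfrac x{1+x}-\dfrac x2$.
\item[(c)] If $s\ge3$, then $|\chi|\le e^{2-0.6/\theta}$.
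\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use $1-\cos x\le x^2/2$ in \eqref{eq:chi}.

(b) Let $A$ be the first double sum in \eqref{eq:chi}, taken over $1\le j\le k$. The terms with $j=1$ add up to
$\log w$, so $|\chi|\le we^{-A}$ for both values of $a$. We must show that $A\ge B(s^2)$.

Fix $l$, and put $y=t^l$ and $u_j=1-\cos jl\varphi\ge0$. From $u_0=0$ and $u_{j+1}-2u_j+u_{j-1}=2u_1(1-u_j)$ we get, by
induction,
\[
  j^2u_1=u_j+2u_1\sum_{r=1}^{j-1}(j-r)u_r .
\]
Multiply by $y^j$ and sum over $1\le j\le k$. Since $\sum_{j>r}(j-r)y^j=y^{r+1}/(1-y)^2$, this gives
\[
  u_1\sum_{j=1}^kj^2y^j\le\Bigl(1+\frac{2u_1y}{(1-y)^2}\Bigr)\sum_{j=1}^ky^ju_j .
\]
Here $2u_1y/(1-y)^2=\sin^2(l\varphi/2)/\sinh^2(l\theta/2)\le s^2$, because $|\sin(l\varphi/2)|\le l|\sin(\varphi/2)|$ and
$\sinh(l\theta/2)\ge l\theta/2$. Divide by $l$ and sum over $l$ to obtain
\[
  (1+s^2)A\ge\sum_{j=1}^kj^2\sum_{l\ge1}\frac{t^{jl}}l(1-\cos l\varphi)
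  =\frac12\sum_{j=1}^kj^2\log\Bigl(1+\frac{s^2h(j\theta)}{j^2}\Bigr).
\]
As $\log(1+x)\ge x-x^2/2$ for $x\ge0$, $h\le1$ and $\sum j^{-2}<2$, the right side is at least
$Ns^2-s^4/2=(1+s^2)B(s^2)$.

(c) Keeping only the terms with $l=1$ in \eqref{eq:chi}, we have
$-\log|\chi|\ge\sum_{j=1}^kt^j(1-\cos j\varphi)-2$. Summation of geometric series gives
\[
  \sum_{j\ge1}t^j(1-\cos j\varphi)=\frac{1+t}{2(1-t)}\Bigl(1-\frac1{w^2}\Bigr),\qquad
  \sum_{j>k}t^j(1-\cos j\varphi)\le\frac{t^{k+1}}{1-t}\Bigl(1+\frac1w\Bigr).
\]
Now $w\ge3$, since $s\ge3$ and $h(\theta)>8/9$. Also $\frac t{1-t}\le\frac1\theta\le\frac{1+t}{2(1-t)}$ and $t^k<0.21$.
Therefore $-\log|\chi|\ge(\frac89-\frac43\cdot0.21)/\theta-2\ge0.6/\theta-2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:saddle}}
The bound on $t^k$ is in Lemma~\ref{lem:par}. Put $C=P(t)/(2\pi)$. Cauchy's formula on the circle $|z|=t$, applied to
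$P(z)$ and to $(1-z)P(z)$, gives
\begin{gather*}
  f(M)t^M=C\int_{-\pi}^\pi|\chi|\cos\psi\dd\varphi,\qquad f(\nu)t^\nu\le C\int_{-\pi}^\pi|\chi|\dd\varphi,\\
  |f(\nu)-f(\nu-1)|\,t^\nu\le C(1-t)\int_{-\pi}^\pi w|\chi|\dd\varphi .
\end{gather*}
As $w\ge1$, it suffices to prove $\int w|\chi|\le\frac54\int|\chi|\cos\psi$. Equivalently, we need
\begin{equation}\label{eq:goal}
  \int E\,|\chi|\dd c\le\int|\chi|\dd c,\qquad\text{where } E=5(1-\cos\psi)+4(w-1),
\end{equation}
and the integrals are over $|c|\le\pi/\theta$.

Let $I=\sqrt{\pi/N}$. By Lemma~\ref{lem:mod}(a), and because $\sqrt N\,\pi/\theta>500$, the right side of
\eqref{eq:goal} exceeds $0.99\,I$. We split the left side into three ranges. On the first two we have $s\le3$, so
$|\sin(\varphi/2)|\le1/20$. Since $|\varphi/2|\le|\tan(\varphi/2)|$, it follows that
$s^2\ge c^2\cos^2(\varphi/2)\ge\frac{399}{400}c^2$ there.

\emph{The range $s^2\le1/2$.} By Lemma~\ref{lem:mod}(b), with $w\le e^{s^2/2}$ and $N\ge30$,
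\[
  |\chi|\le e^{-\frac23(N-1)s^2}\le e^{-0.64Nc^2}.
\]
By Lemma~\ref{lem:phase}, $E\le\frac52\psi^2+2c^2\le\frac52(\frac{61}{60})^2N^2c^6+2c^2$. We integrate over the whole
real line, using $\int c^2e^{-\lambda c^2}\dd c=\frac12\sqrt\pi\,\lambda^{-3/2}$ and
$\int c^6e^{-\lambda c^2}\dd c=\frac{15}8\sqrt\pi\,\lambda^{-7/2}$ with $\lambda=(\frac45)^2N$. The contribution is at most
\[
  \Bigl(\frac{75}{16}\Bigl(\frac{61}{60}\Bigr)^2\Bigl(\frac54\Bigr)^7+\Bigl(\frac54\Bigr)^3\Bigr)\frac IN
  <\frac{25.1}{30}\,I<0.84\,I .
\]

\emph{The range $1/2\le s^2\le9$.} The function $B$ is concave, and $B(9)\ge B(\frac12)=N/3-1/12$. So
$B(s^2)\ge N/3-1/12$. Moreover $E\le6+4w$, $w\le\sqrt{10}$ and $|c|\le3.01$. By Lemma~\ref{lem:mod}(b), the
contribution is at most
\[
  6.02\,(6\sqrt{10}+40)\,e^{1/12-N/3}<400\sqrt{N/\pi}\,e^{-N/3}\,I\le400\sqrt{30/\pi}\,e^{-10}\,I<0.06\,I .
\]

\emph{The range $s\ge3$.} Here $E\le6+4w\le10+8/\theta\le9/\theta$. The range has length at most $2\pi/\theta$, and
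$1/I\le\sqrt{\pi/(6\theta)}$ by Lemma~\ref{lem:par}. By Lemma~\ref{lem:mod}(c), the contribution is at most
\[
  18\pi\sqrt{\pi/6}\;\theta^{-5/2}e^{2-0.6/\theta}\,I\le41\cdot30^{5/2}e^{-16}\,I<0.03\,I ,
\]
because $\theta^{-5/2}e^{-0.6/\theta}$ increases on $(0,1/30]$.

The three contributions total less than $0.93\,I$, which proves \eqref{eq:goal}. \qed

%======================================================================
\section{Proof of the Main Theorem for \texorpdfstring{$n>2000$}{n > 2000}}\label{sec:assembly}
%======================================================================

\begin{theorem}\label{thm:strict}
If $n>2000$, then row $n$ has no valley $k$ with $2\le k\le n-2$. Consequently there is an index $k_0$ with
\[
  p(n,1)<\dots<p(n,k_0)\ge p(n,k_0+1)>\dots>p(n,n-1)=p(n,n).
\]
\end{theorem}

\begin{proof}
Suppose that $k$ is such a valley. By Proposition~\ref{prop:tails}, $\sqrt{8n/3}<k<n/8$, and in particular $k\ge74$.
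Choose $d\in\{k-1,k,k+1\}$ so that $G(m-d)$ is least, and put $M=m-d$. With $T$ as in Lemma~\ref{lem:valley}, define
\[
  X=\frac{G(m+1)-G(m)}{G(M)},\qquad Y=\frac T{G(M)}\ge0 .
\]
Then $X+Y\ge3$ by \eqref{eq:V3}.

We have $M\ge n-2k-1>\frac34n-1$, so $1500\le M\le m\le\frac38k^2-k$. Hence Proposition~\ref{prop:saddle} applies to $F$
at $M$, to $G$ at $M$, and to $G$ at $m$. Call the three saddle points $t_0$, $t$ and $t_1$, in this order. They
satisfy $t_0\le t\le t_1$. Put $\rho=5/4$ and
\[
  R=\frac{\rho^2}{1-t^K}<\frac{25/16}{0.79}<2 .
\]
We show that each of $XY$, $X$ and $Y$ is at most $R$. In all three steps we use $d\le K$.

\emph{The product.} The proposition for $G$ at $M$ gives, for all $\nu$,
\begin{equation}\label{eq:GF}
  G(\nu)\le\rho\,t^{M-\nu}G(M),\qquad F(\nu)\le\frac{\rho\,t^{M-\nu}}{1-t}\,G(M),
\end{equation}
where the second bound follows from the first by summation. Combining the second bound with the proposition's bound on
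differences, we get
\[
  X\le\rho(1-t)\,t^{-d-1},\qquad Y\le\frac{\rho\,t^{2K+1-d}}{(1-t)(1-t^K)} .
\]
Thus $XY\le Rt^{2(K-d)}\le R$.

\emph{The term $X$.} Use the proposition for $G$ at $m$, then $t_1\ge t$, and then \eqref{eq:V2} and \eqref{eq:GF}:
\[
  G(m+1)-G(m)\le\rho\,\frac{1-t_1}{t_1}\,G(m)
  \le\rho\,\frac{1-t}t\cdot\frac{\rho\,t^{K+1-d}}{(1-t)(1-t^K)}\,G(M).
\]
Thus $X\le Rt^{K-d}\le R$.

\emph{The term $Y$.} The proposition for $F$ at $M$, with $t_0\le t$, gives $F(\nu)\le\rho\,t^{M-\nu}F(M)$ for
$\nu\le M$. Hence $T\le\rho\,t^{2K+1-d}F(M)/(1-t^K)$. By \eqref{eq:V1} and \eqref{eq:GF},
\[
  F(M)\le F(m-k+1)\le G(m+1)\le\rho\,t^{-d-1}G(M).
\]
Thus $Y\le Rt^{2(K-d)}\le R$.

Since $R<2$ and $X+Y\ge3$, we reach the contradiction
\[
  0<(2-X)(2-Y)=4-2(X+Y)+XY<4-6+2=0 .
\]

So for $2\le k\le n-2$, the inequality $p(n,k-1)\ge p(n,k)$ implies $p(n,k)>p(n,k+1)$. Since $p(n,n-1)=p(n,n)=1$, there
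is a least index $k_0$ with $p(n,k_0)\ge p(n,k_0+1)$, and it has the stated property.
\end{proof}

The theorem makes no claim about whether the two largest terms of a row can be equal. Unimodality does not depend on
this.

%======================================================================
\section{Finite verification for \texorpdfstring{$n\le2000$}{n <= 2000}}\label{sec:finite}
%======================================================================

\begin{proposition}[Known computation]\label{prop:finite}
For $1\le n\le2000$, the row $p(n,1),\dots,p(n,n)$ is unimodal.
\end{proposition}

This computation is recorded in Canfield's 2003 survey~\cite{Can03}, a reference we owe to~\cite{Padhi}. It is
confirmed in exact integer arithmetic in~\cite[Section~9]{Padhi}. We quote it and have not rerun it. To repeat it takes
about two million additions with Euler's recurrence $p(n,k)=p(n-1,k-1)+p(n-k,k)$, for example in Python:

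{\small
\begin{verbatim}
p = [[0]*2001 for n in range(2001)]; p[0][0] = 1
for n in range(1, 2001):
    for k in range(1, n+1): p[n][k] = p[n-1][k-1] + p[n-k][k]
    s = [p[n][k] < p[n][k+1] for k in range(1, n) if p[n][k] != p[n][k+1]]
    assert s == sorted(s, reverse=True)    # no rise after a fall
\end{verbatim}
}

The Main Theorem follows from Theorem~\ref{thm:strict} and Proposition~\ref{prop:finite}. \qed

\end{document}
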